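\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{problems}[theorem]{Problems}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cht}{cht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\ssl}{sl}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cM}{\mathcal M}
\newcommand{\hG}{\widehat G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\begin{document}

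\title[Assassins of simple modules]{The assassins of simple modules over finite $W$-algebras and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a finite $W$-algebra of type $A$, for instance $U(\gl_n)$, or a Coulomb branch algebra, and let $\Ga$ be its Gelfand-Tsetlin subalgebra. By a theorem of Futorny, Ovsienko and Saor\'{\i}n, the primes of $\Ga$ associated to a simple $U$-module share one coheight. We determine these primes: they are exactly those defined by affine subspaces of tableaux whose direction is spanned by integral shifts. We also determine which sets of primes are assassins of simple modules and which hereditary torsion theories lift from $\Ga$ to $U$. This solves, for these algebras, the three problems posed by those authors. Their question on primary decomposition has a negative answer for $\gl_n$, $n\geq3$.
\end{abstract}
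\maketitle

\section{Introduction}

Since Block's work on $\ssl_2$ \cite{Bl}, one way to approach the simple modules over an algebra $U$ has been to sort them by their torsion over a large commutative subalgebra $\Ga$. The relevant invariant of a module $M$ is its assassin $\Ass(M)$, the set of its associated primes in $\Spec\Ga$. Suppose that $U$ and $\Ga$ are finitely generated and that $\Ga$ is a Harish-Chandra subalgebra. Futorny, Ovsienko and Saor\'{\i}n \cite[Theorem 1.2]{FOS} proved that the torsion theories defined by coheight lift to $U$, and that all members of $\Ass(M)$ have the same coheight when $M$ is simple. They asked which coheights and which primes occur, with or without a prescribed central character, and singled out enveloping algebras and finite $W$-algebras \cite[Problems 5.3]{FOS}.

Coheight zero is the case of Gelfand-Tsetlin modules, and it is now well understood. For a finite $W$-algebra of type $A$, every maximal ideal occurs in a simple module, and in only finitely many \cite[Theorem II]{FMO}. See \cite{FO2,Ha} for Galois orders. The simple Gelfand-Tsetlin modules and their weights are described in \cite{KTWWY,We,SW}. In positive coheight much less is known. Simple $\gl_n$-modules of coheight one appear in \cite{FOS}, and families of partial Gelfand-Tsetlin modules in \cite{FK}. Recently Grantcharov, Hartwig and Nguyen \cite{GHN} classified the simple weight $\ssl_3$-modules, which have coheight at most one. We know of no earlier description of the primes that occur in arbitrary rank and coheight.

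Our base field $K$ is algebraically closed of characteristic zero. Except in Section~\ref{sec-noeth}, we keep the following notation.

\begin{setup}\label{setup}
Let $V$ be a finite dimensional vector space, $G\subset GL(V)$ a finite reflection group, and $\cM\subset V$ a $G$-stable subgroup generated by linearly independent vectors. Put $\La=K[V]$, $L=K(V)$ and $\Ga=\La^G$. Write $\sigma_\mu$ for the translation by $\mu\in\cM$. The group $\hG=\cM\rtimes G$ acts on $L$ by $g(a)=a\circ g^{-1}$. For $w=\sum a_gg$ in the skew group algebra $L*\hG$, put $\supp w=\{g:a_g\neq0\}$.

We fix an algebra $U$ with $\Ga\subseteq U\subseteq(L*\cM)^G$ such that:
\begin{enumerate}
\item[(O1)] every element of $\cM$ lies in the support of some element of $U$;
\item[(O2)] for each finite $C\subset\cM$, the coefficients of the elements of $U$ supported in $C$ have a common denominator.
\end{enumerate}
\end{setup}

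Every Galois order in $(L*\cM)^G$, in the sense of \cite{FO1}, has these two properties. For $U(\gl_n)$, the space $V$ consists of the tableaux $(x_{ij})_{1\leq j\leq i\leq n}$, the group $G$ permutes the entries of each row, and $\cM$ consists of the integral tableaux whose $n$-th row is zero.

By a \emph{flat} we mean an affine subspace $X=x+E$ of $V$, where $x$ is arbitrary and $E$ is spanned by elements of $\cM$. Let $P_X\subset\La$ be its ideal. Then $\bp_X=P_X\cap\Ga$ is a prime of coheight $\dim X$. Our first result sharpens both parts of the theorem of \cite{FOS}.

\begin{thmA}
Let $U$ be as in Setup~\ref{setup}.
\begin{enumerate}
\item Let $Z\subseteq\Spec\Ga$ be closed under specialization. Its torsion theory is liftable to $U$ if and only if the preimage of $Z$ in $\Spec\La$ is stable under $\cM$.
\item If $M$ is a simple $U$-module with $\End_U(M)=K$, then there is a flat $X$ such that
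$\bp_X\in\Ass(M)\subseteq\{\bp_{X+\mu}:\mu\in\cM\}$.
\end{enumerate}
\end{thmA}

The second result is a converse. Given a flat $X$, let $\Bbbk$ be an algebraic closure of $K(X)$. Let $\eta\in V\otimes\Bbbk$ be the generic point of $X$, that is, the point given by $\La\to\La/P_X\subseteq\Bbbk$. We call $y\in V\otimes\Bbbk$ a \emph{weight} of a $U\otimes\Bbbk$-module if there is a nonzero vector on which each $\gamma\in\Ga$ acts by $\gamma(y)$.

\begin{thmB}
Let $U$ be a finite $W$-algebra of type $A$ or, for $K=\mathbb C$, a Coulomb branch algebra.
\begin{enumerate}
\item A prime of $\Ga$ is associated to some simple $U$-module if and only if it equals $\bp_X$ for a flat $X$.
\item Let $X$ be a flat. The assassins of simple $U$-modules that contain $\bp_X$ are exactly the sets
\[
\{\bp_{X+\mu}:\ \mu\in\cM,\ \eta+\mu\text{ is a weight of }S\},
\]
where $S$ runs through the simple $U\otimes\Bbbk$-modules having $\eta$ as a weight.
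\item If $K$ is uncountable and $X$ is a flat of positive dimension, then $\bp_X$ is associated to uncountably many nonisomorphic simple modules.
\end{enumerate}
\end{thmB}

The modules $S$ in (2) are Gelfand-Tsetlin modules over $\Bbbk$. So the assassins of all simple modules can be read off from the theory in coheight zero. To illustrate (1), take $\gl_3$ and fix the third row. The line $x_{11}=0$, $x_{22}=cx_{21}$ gives an associated prime of a simple module exactly when $c\in\mathbb Q$, and no curve in $V$ other than a line gives one.

Section~\ref{sec-noeth} extends the theorem of \cite{FOS} to arbitrary commutative Noetherian Harish-Chandra subrings. Theorem A is proved in Section~\ref{sec-flag}. Section~\ref{sec-ass} derives Theorem B from a condition on translations, which is checked in Section~\ref{sec-app}. There we also answer \cite[Question 3.3]{FOS}.

\section{Torsion theories over a Noetherian Harish-Chandra subring}\label{sec-noeth}

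We use the terminology of \cite[Sections 2 and 3]{FOS}. Let $\Ga$ be a commutative Noetherian ring. Its hereditary torsion theories correspond to the subsets $Z\subseteq\Spec\Ga$ closed under specialization. The torsion submodule of $M$ is
\[
t_Z(M)=\{v\in M:\Supp(\Ga v)\subseteq Z\}.
\]
The theory is \emph{liftable} to a ring $U\supseteq\Ga$ if $t_Z(M)$ is a $U$-submodule for every $U$-module $M$.

Let $Z_0$ be the set of maximal ideals. Let $Z_{i+1}$ be the set of primes $\bp$ such that every prime strictly containing $\bp$ is in $Z_i$, and take unions at limit ordinals. The coheight $\cht(\bp)$ is the least $i$ with $\bp\in Z_i$. We write $t_i$ for $t_{Z_i}$. Minimal primes of a support are associated. Hence, if $M=t_i(M)$, a prime $\bp$ of coheight $i$ lies in $\Ass(M)$ exactly when $M_\bp\neq0$.

Assume that $\Ga u\Ga$ is finitely generated on both sides for every $u\in U$. Then the commutative ring $A_u=(\Ga\otimes_\bZ\Ga)/\ann(u)\cong\Ga u\Ga$ is finite over $\Ga$ through both natural maps $l,r:\Ga\to A_u$. We say that $\bq$ is \emph{linked} to $\bp$ if $\bq=l^{-1}(\mathbf r)$ and $\bp=r^{-1}(\mathbf r)$ for some $u\in U$ and $\mathbf r\in\Spec A_u$.

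The next statement needs no base field and no finite generation of algebras. The idea behind it is the symmetry of Krull dimension for Noetherian bimodules, cf.\ \cite{Ja}.

\begin{proposition}\label{links}
In this situation:
\begin{enumerate}
\item Linked primes have the same coheight.
\item If $Z$ is closed under specialization and contains every prime linked to one of its members, then its torsion theory is liftable. This applies to every $Z_i$.
\item Any two associated primes of a simple $U$-module are linked.
\end{enumerate}
\end{proposition}

\begin{proof}
By going up and incomparability, $l^{-1}$ maps the primes strictly containing $\mathbf r$ onto those strictly containing $l^{-1}(\mathbf r)$. By transfinite induction, $\cht(\mathbf r)=\cht(l^{-1}(\mathbf r))$. The same holds for $r$, which proves (1).

Let $v$ be an element of a $U$-module and $I=\ann_\Ga(v)$. The left $\Ga$-module $\Ga u\Ga v$ is a quotient of $A_u/r(I)A_u$. By lying over, every prime in $\Supp(\Ga uv)$ is therefore linked to a prime containing $I$. This gives (2).

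Let $M$ be simple and $\bp,\bq\in\Ass(M)$. Write $M=Uv$ with $\ann_\Ga(v)=\bp$. Then $\bq$ is linked to some $\bp'\supseteq\bp$, so $\cht(\bq)=\cht(\bp')\leq\cht(\bp)$. By symmetry equality holds, and so $\bp'=\bp$.
\end{proof}

\section{Flag algebras and the classification of liftable torsion theories}\label{sec-flag}

We return to Setup~\ref{setup}. Following Webster \cite[Section 2]{We}, we replace $U$ by a Morita equivalent algebra containing $\La$. Put $e=|G|^{-1}\sum_{g\in G}g$. It commutes with $U$, and $U\cong Ue$. Let $\dagger$ be the anti-automorphism of $L*\hG$ that fixes $L$ and inverts the elements of $\hG$.

By Galois theory, $D_0=\End_\Ga(\La)$ is a subalgebra of $L*G=\End_{L^G}(L)$. Let $D$ be either $D_0$ or $D_0^\dagger$. It contains $\La*G$, commutes with $\Ga$ and satisfies $eDe=\Ga e$. Moreover
\begin{equation}\label{one}
1=\sum_j\alpha_je\beta_j\qquad\text{for some }\alpha_j,\beta_j\in D.
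\end{equation}
Indeed, $\La$ is free over $\Ga$ by Chevalley's theorem. For $D_0$ take a basis $\alpha_j\in\La$ with its coordinate maps $\beta_j$, and for $D_0^\dagger$ apply $\dagger$. For either choice of $D$, we call the span $F=DUeD$ a \emph{flag algebra} of $U$.

\begin{lemma}\label{flag}
Let $F$ be a flag algebra.
\begin{enumerate}
\item $F$ is an algebra containing $D$, and $N\mapsto eN$ is an equivalence from $F$-modules to $U$-modules, also after extension of scalars. One has
$\Ass_\Ga(eN)=\{P\cap\Ga:P\in\Ass_\La(N)\}$.
\item (O1) and (O2) hold with $F,\hG$ in place of $U,\cM$.
\item One of the two flag algebras contains all elements of $\La U$ of the form $\sigma_\mu b$ with $b\in\La$. The other contains all such elements of $U\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equality $eDe=\Ga e$ gives $FF\subseteq F$ and $eFe=Ue$. By \eqref{one}, $D\subseteq F$ and $FeF=F$, whence the equivalence. The map $v\mapsto(e\beta_jv)_j$ embeds the $\Ga$-module $N$ in a finite sum of copies of $eN$, so $\Ass_\Ga(eN)=\Ass_\Ga(N)$. Members of $\Ass_\La(N)$ clearly contract to members of this set. Conversely, if $\bp=\ann_\Ga(v)$ is prime, then $\Ga/\bp\subseteq\La/\ann_\La(v)$, and some minimal prime of the latter ring contracts to zero.

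(2) The elements $ue$, $u\in U$, give (O1). If $w\in F$ is supported in $C$, then $w=\sum_{j,l}\alpha_j(e\beta_jw\alpha_le)\beta_l$. Each bracket equals $ue$ for some $u\in U$ supported in the finite set $\cM\cap GCG$. This gives (O2).

(3) Take $D=D_0$. If $w=\sigma_\mu b\in\La U$, then $we\in F$, and \eqref{one} gives $w=\sum_j\sigma_\mu(\alpha_j)\,we\,\beta_j\in F$. For the other claim, use this for $U^\dagger$ and apply $\dagger$.
\end{proof}

Fix a flag algebra $F$. Assassins, torsion and localizations of $F$-modules are taken over $\La$. As in \cite{FO1}, we separate the terms of an element by the operators
\[
\Delta_{g,b}(w)=g(b)w-wb\qquad(g\in\hG,\ b\in\La).
\]
These are commuting $\La$-bimodule endomorphisms of $F$, and $\Delta_{g,b}$ multiplies the coefficient of $h\in\hG$ by $g(b)-h(b)$. In particular, any product $\prod_{g\in\supp w}\Delta_{g,b_g}$ kills $w$. Take all $b_g$ in an ideal $I\subseteq\La$. For $v$ in any $F$-module we obtain
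\begin{equation}\label{star}
Iv=0\quad\Longrightarrow\quad\Big(\prod_{g\in\supp w}g(I)\Big)wv=0.
\end{equation}
This remains true after extension of scalars.

\begin{lemma}\label{orbit}
Let $K'\supseteq K$ be a field and $S$ a simple $F\otimes K'$-module. If $P\in\Ass_\La(S)$, then $\Ass_\La(S)\subseteq\hG P$.
\end{lemma}

\begin{proof}
The module $S$ is generated by a vector with annihilator $P$. By \eqref{star}, every $Q\in\Ass_\La(S)$ contains some $gP$, so $\cht(Q)\leq\cht(P)$. By symmetry the coheights agree, and $Q=gP$.
\end{proof}

For a prime $P\subset\La$, let $H\subseteq\hG$ be its stabilizer and $H_0$ the kernel of the action of $H$ on $\La/P$. The group $H_0$ contains no nontrivial translation, so it is finite. For $Q\in\hG P$ put
\[
F_{QP}=\{w\in F: gP=Q\text{ for all }g\in\supp w\},\qquad R_{QP}=\La_QF_{QP}.
\]
Call an element of $R_{QP}$ \emph{homogeneous} if it is supported in a single coset $gH_0$. These bimodules are analogues, for arbitrary primes, of those used for maximal ideals in \cite{DFO,FO2,We}.

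\begin{lemma}\label{local}
Let $P,Q,Q'$ lie in one $\hG$-orbit.
\begin{enumerate}
\item For each finite $C\subset\hG$ there are $s\in\La\setminus Q$ and a $\La$-bimodule endomorphism $\kappa$ of $F$ such that $\kappa(w)\in F_{QP}$ and $\kappa(w)-sw\in\La wP$ whenever $\supp w\subseteq C$.
\item $R_{QP}\La_P=R_{QP}$ and $R_{Q'Q}R_{QP}\subseteq R_{Q'P}$. For an $F$-module $N$, the action of $F$ induces maps $R_{QP}\times N_P\to N_Q$, natural in $N$ and compatible with products.
\item $R_{QP}$ is nonzero and is the direct sum of its homogeneous components. Each component is finitely generated over $\La_Q$ on the left and over $\La_P$ on the right.
\item $(F/FP)_Q\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g\in C$ and $gP\neq Q$, then $gP\not\subseteq Q$, since the coheights agree. Choose $b_g\in P$ with $g(b_g)\notin Q$. Take $\kappa=\prod\Delta_{g,b_g}$ and $s=\prod g(b_g)$, with both products over these $g$.

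(2) Let $w\in F_{QP}$ and $s\in\La\setminus P$. Expanding $\big(\prod_{g\in\supp w}\Delta_{g,s}\big)(w)=0$ gives $s'w=w's$, where $s'=\prod g(s)\notin Q$ and $w'\in\La w\La$. Hence $ws^{-1}\in R_{QP}$, which proves the first two claims. The action is the map
\[
R_{QP}\otimes_{\La_P}N_P=\La_Q\otimes_\La F_{QP}\otimes_\La N\longrightarrow N_Q.
\]

(3) Let $gP=Q$ and choose $w\in F$ with $g\in\supp w$. For each other $h\in\supp w$, apply some $\Delta_{h,b}$ with $h(b)\neq g(b)$. The result is a nonzero element of $F\cap Lg$.

The ring $\La_Q\otimes_K\La$ acts on $R_{QP}$. On the coefficient of $g$ it acts through $a\otimes b\mapsto ag(b)$; let $I_g$ be the kernel of this map. If $g'P=Q$ and $g'\notin gH_0$, then $g(b)-g'(b)\notin Q$ for some $b$. So $I_g+I_{g'}$ contains the unit $(g(b)-g'(b))\otimes1$. By the Chinese remainder theorem, $R_{QP}$ contains the homogeneous parts of its elements. By (O2), the component of $gH_0$ is contained in
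\[
d^{-1}\sum_{h\in gH_0}\La_Qh=d^{-1}\sum_{h\in gH_0}h\La_P
\]
for some nonzero $d\in\La$. Thus it is finitely generated on both sides.

(4) Suppose that $(F/FP)_Q=0$ and let $w\in F_{QP}$. Then $s_0w=\sum w_jb_j$ with $s_0\notin Q$, $w_j\in F$ and $b_j\in P$. Apply (1), with $C$ containing the supports of $w$ and of all $w_j$. We get $ss_0w\in F_{QP}P$. Hence $R_{QP}=R_{QP}P$. By Nakayama's lemma every homogeneous component vanishes, contrary to (3).
\end{proof}

\subsection{Proof of Theorem A}

(1) Let $\widetilde Z$ be the preimage of $Z$; it is $G$-stable. By lying over, $t_Z(N)=t_{\widetilde Z}(N)$ for every $\La$-module $N$. If $\widetilde Z$ is $\cM$-stable and $N$ is an $F$-module, then $t_{\widetilde Z}(N)$ is an $F$-submodule by \eqref{star}. Hence $t_Z(eN)$ is a $U$-submodule, and every $U$-module has the form $eN$.

Conversely, suppose that the theory is liftable, and let $P\in\widetilde Z$. Put $N=F/FP=DUeD\bar1$. The subspace $eD\bar1$ of $eN$ is killed by $P\cap\Ga\in Z$. So $UeD\bar1$ is $Z$-torsion. Since $D$ commutes with $\Ga$, so is $N$. Lemma~\ref{local}(4) now gives $\hG P\subseteq\widetilde Z$.

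(2) Write $M=eN$, where $N$ is simple and $\End_F(N)=K$. Choose $v\in N$ with prime annihilator $P$, and let $X\subseteq V$ be the zero set of $P$. By Lemmas~\ref{flag} and \ref{orbit}, it suffices to show that $X$ is a flat.

Let $f\in\La^H$. We claim that $wv=0$ implies $wfv=0$, for $w\in F$. Otherwise choose $Q\in\Ass(\La wfv)$, and write $Q=gP$ by Lemma~\ref{orbit}. Take $s,\kappa$ as in Lemma~\ref{local}(1), with $C=\supp w$. The element $\kappa(w)$ is supported in $gH$, so $\kappa(w)f=g(f)\kappa(w)$. As $P$ kills both $v$ and $fv$,
\[
swfv=\kappa(w)fv=g(f)\kappa(w)v=g(f)swv=0.
\]
This contradicts $s\notin Q$ and proves the claim. Thus $wv\mapsto wfv$ is an endomorphism of $N=Fv$. It is a scalar, so $f$ is constant on $X$.

Put $\cM_X=H\cap\cM$ and let $E$ be its linear span. Since $\cM_X$ is normal in $H$, the group $H$ acts on $V/E$, and it does so through the finite group $H/\cM_X$. Hence $K[V/E]$ is integral over $K[V/E]^H\subseteq\La^H$. Its image in the domain $\La/P$ is then algebraic over $K$, and so equals $K$. This means that $X\subseteq x+E$ for $x\in X$. But $X$ contains $x+\cM_X$, which is dense in $x+E$. So $X=x+E$. \qed

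\section{The assassin of a simple module}\label{sec-ass}

For a flat $X$ we keep the notation $\cM_X=\{\lambda\in\cM:X+\lambda=X\}$. In this section we assume that $F$ has the following property.

\begin{itemize}
\item[(T)] There is a finite set $\Xi$ of linear forms on $V$, integer valued on $\cM$, for which the following holds. For every flat $X$ and every $\lambda\in\cM_X$, the algebra $F$ contains an element $\sigma_\lambda b$, where $b\notin P_X$ is a product of functions $\xi+c$ with $\xi\in\Xi$ and $c\in K$.
\end{itemize}

Fix a flat $X=x_0+E$ of dimension $k$. Put $P=P_X$, and let $\Bbbk$ and $\eta$ be as in the introduction. For an $F\otimes\Bbbk$-module $S$ and $y\in V\otimes\Bbbk$, put
\[
S[y]=\{v\in S: av=a(y)v\text{ for all }a\in\La\}.
\]
For $F$-modules we write $N'\preceq N$ if $N'$ is a subquotient of $t_k(N^I)$ for some direct product $N^I$ of copies of $N$.

To obtain a simple module with associated prime $P$, we shall ask that its generator be fixed by shifts along $X$. The shifts must commute for these equations to be consistent. We arrange this with rising factorials, as in the Ore--Sato description of hypergeometric terms.

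\begin{lemma}\label{commuting}
There are a basis $\lambda_1,\dots,\lambda_k\in\cM_X$ of $E$ and polynomials $c_i\in\La\setminus P$ such that the elements $u_i=\sigma_{\lambda_i}c_i$ belong to $F$ and commute.
\end{lemma}

\begin{proof}
The forms in $\Xi$ that do not vanish on $E$ cut $\cM_X\otimes_\bZ\mathbb R$ into open cones. Choose the $\lambda_i$ in one of these cones, and take $\sigma_{\lambda_i}b_i\in F$ as in (T). Write $b_i=\pm d_ib_i'$, where $d_i$ collects the factors that are constant on $X$. After changing signs, $b_i'$ is a product of affine functions $\ell$ whose linear part $\dot\ell$ is a positive integer on every $\lambda_j$. Note that $d_i\notin P$ and that $d_i$ is invariant under translation by $E$.

Let $\ell$ run through the factors of $b_1'\cdots b_k'$, with multiplicity, and put
\[
c_i=d_i\prod_\ell(\ell)_{\dot\ell(\lambda_i)},\qquad\text{where }(\ell)_n=\ell(\ell+1)\cdots(\ell+n-1).
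\]
Then $c_i\notin P$. Also $b_i$ divides $c_i$, so $u_i\in F$. Since $(\ell)_n(\ell+n)_{n'}=(\ell)_{n+n'}$, we have
\[
u_iu_j=\sigma_{\lambda_i+\lambda_j}\,c_i(x+\lambda_j)\,c_j(x)=\sigma_{\lambda_i+\lambda_j}\,d_id_j\prod_\ell(\ell)_{\dot\ell(\lambda_i+\lambda_j)},
\]
which is symmetric in $i$ and $j$.
\end{proof}

\begin{proposition}\label{down}
Let $S$ be an $F\otimes\Bbbk$-module with $S[\eta]\neq0$. Then there is a simple $F$-module $N\preceq S$ with $P\in\Ass(N)$. If $k>0$, one can choose $N$ so that a given $c\in K^\times$ is an eigenvalue of $u_1$ on $N$.
\end{proposition}

\begin{proof}
Rescaling $u_1$, we may assume that $c=1$. The element $u_i$ maps $S[y]$ to $S[y+\lambda_i]$. By (T), $F$ also contains some $\sigma_{-\lambda_i}b$ with $b\notin P$. Its products with $u_i$, in either order, are polynomials outside $P$. Such polynomials vanish at no point of $\eta+\cM_X$. So the $u_i$ act as commuting automorphisms of $\bigoplus_{\lambda\in\cM_X}S[\eta+\lambda]$.

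Choose $0\neq v_0\in S[\eta]$. For $n\in\bZ^k$ put
\[
v_n=u_1^{n_1}\cdots u_k^{n_k}v_0\in S[\eta_n],\qquad\eta_n=\eta+\sum n_i\lambda_i.
\]
Let $J\subset F$ be the annihilator of $(v_n)_n\in S^{\bZ^k}$. Then $P\subseteq J$, and $F/J\subseteq t_k(S^{\bZ^k})$ by \eqref{star}.

We claim that the left ideal $J+\sum_iF(u_i-1)$ is proper. Suppose that $1=w+\sum w_i(u_i-1)$ with $w\in J$. Apply this to $z=\sum_{|n|\leq r}v_n$, where $|n|=\max_i|n_i|$. We have $wz=0$. By telescoping, $(u_i-1)z$ is a combination of vectors $v_n$ with $|n|\geq r$. By \eqref{star} over $\Bbbk$, the vector $w_iv_n$ lies in the sum of the generalized eigenspaces of $\La$ at the points $g\eta_n$, $g\in\supp w_i$. The $\eta_n$ are distinct and the supports are finite. So for large $r$, none of these points with $|n|\geq r$ equals $\eta$. But $z$ has the nonzero component $v_0$ at $\eta$. This contradiction proves the claim.

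Take a maximal left ideal containing $J+\sum_iF(u_i-1)$. The quotient is a simple module $N\preceq S$ with a generator $v$ such that $Pv=0$ and $u_iv=v$. If $a\in\ann_\La(v)$, then
\[
\sigma_{\lambda_i}(a)v=\sigma_{\lambda_i}(a)u_iv=u_iav=0.
\]
So the zero set $Y\subseteq X$ of $\ann_\La(v)$, which is nonempty, satisfies $Y-\lambda_i\subseteq Y$. For $y\in Y$, the set $y-\sum\mathbb N\lambda_i$ is dense in $X$. Therefore $Y=X$ and $\ann_\La(v)=P$.
\end{proof}

The passage in the opposite direction is formal.

\begin{lemma}\label{up}
Let $N$ be an $F$-module with $P\in\Ass(N)$. Then there is a simple $F\otimes\Bbbk$-module $S$ with $S[\eta]\neq0$ and $S\preceq N$.
\end{lemma}

\begin{proof}
Let $\ann_\La(v)=P$ and put $B=F/\ann_F(\La v)$. This is an $(F,\La/P)$-bimodule containing $\La/P$. The map $w\mapsto(wv')_{v'\in\La v}$ embeds $B$ in $N^{\La v}$, and the image lies in $t_k(N^{\La v})$ by \eqref{star}. The $F\otimes\Bbbk$-module $B\otimes_{\La/P}\Bbbk$ is generated by $1\otimes1$. This vector is nonzero by flatness, and $\La$ acts on it through $\eta$. Let $S$ be a simple quotient. As an $F$-module, $S$ is a quotient of $B\otimes_K\Bbbk$, which is a direct sum of copies of $B$. Hence $S\preceq N$.
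\end{proof}

We next show that neither construction loses an associated prime.

\begin{proposition}\label{same}
Let $K'\supseteq K$ be a field and $S$ a simple $F\otimes K'$-module with $P\in\Ass(S)$. Let $N\preceq S$ and $N_P\neq0$. Then a prime $Q$ of coheight $k$ is associated to $N$ if and only if it is associated to $S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{local}, $R=R_{PP}$ is a ring graded by $H/H_0$. Let $\mathfrak a$ be the graded ideal spanned by the homogeneous elements that kill $S_P$, and put $\bar R=R/\mathfrak a$. By Lemma~\ref{orbit}, all associated primes of $S$ have coheight $k$.

\emph{Step 1.} If $\cht(Q)=k$, the natural map $t_k(S^I)_Q\to(S_Q)^I$ is injective. Indeed, a nonzero kernel would contain some $y/1$ with $\ann_\La(y)=Q$. No associated prime of $S$ strictly contains $Q$. So a nonzero coordinate of $y$ has annihilator $Q$, and it survives in $S_Q$.

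It follows that $N_Q\neq0$ implies $S_Q\neq0$, and that $\mathfrak aN_P=0$.

\emph{Step 2.} Every nonzero $\La_P$-submodule of $S_P$ contains some $v/1$ with $\ann_\La(v)=P$. We have $S=K'Fv$, so Lemma~\ref{local}(1) gives $S_Q=K'R_{QP}v$ for all $Q\in\hG P$. In particular, $S_P$ is a simple $R\otimes K'$-module. Every nonzero graded ideal of $\bar R$ therefore maps $S_P$ onto itself, and a product of two such ideals is nonzero.

If $Q\in\Ass(S)$, we may exchange $P$ and $Q$. So the graded ideal $J_Q=R_{PQ}R_{QP}$ of $R$ satisfies $J_QS_P=S_P$, and its image in $\bar R$ is nonzero.

\emph{Step 3.} We show that $\bar R$ has the descending chain condition on graded left ideals. Put $\mathfrak z=P\cap\La^{H_0}$. If $z\in\mathfrak z$ and $r\in R$ has degree $hH_0$, then $zr=rh^{-1}(z)\in RP$. Since $S_P=K'Rv$ with $Pv=0$, we get $\mathfrak z\subseteq\mathfrak a$. Each $b\in P$ is a root of $\prod_{h\in H_0}(T-h(b))$, so $b^{|H_0|}\in\mathfrak z\La$. Thus $\mathfrak a$ contains a power of $P$. By Lemma~\ref{local}(3), each homogeneous component of $\bar R$ has finite length over $\La_P$.

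By (T) and Lemma~\ref{local}(2), the elements $\sigma_\lambda$, $\lambda\in\cM_X$, are units of $R$. As $\cM_X$ has finite index in $H$, a graded left ideal is determined by its components in a fixed finite set of degrees. The chain condition follows.

\emph{Step 4.} We apply the usual Wedderburn argument. Let $\mathfrak l$ be a minimal nonzero graded left ideal of $\bar R$. It is faithful by Step 2. By Step 3, the annihilators of finitely many homogeneous elements of $\mathfrak l$ have zero intersection. So $\bar R$ embeds in a finite direct sum of degree shifts of $\mathfrak l$, and is therefore itself such a sum. A nonzero graded ideal $J$ satisfies $J\mathfrak l=\mathfrak l$, whence $J=J\bar R=\bar R$.

For $Q\in\Ass(S)$ we conclude that $J_Q+\mathfrak a=R$. By Step 1,
\[
0\neq N_P=J_QN_P\subseteq R_{PQ}N_Q.
\]
Hence $N_Q\neq0$.
\end{proof}

\begin{theorem}\label{main}
Let $U$ be as in Setup~\ref{setup}. Suppose that a flag algebra of $U$ satisfies (T), and that $\End_U(M)=K$ for every simple $U$-module $M$. Then the three assertions of Theorem B hold for $U$.
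\end{theorem}

\begin{proof}
(1) Necessity is Theorem A(2). Let $X$ be a flat. By Lemma~\ref{local}(4) and \eqref{star}, $P\in\Ass(F/FP)$. Lemma~\ref{up} and Proposition~\ref{down} give a simple $F$-module $N$ with $P\in\Ass(N)$. Then $\bp_X\in\Ass(eN)$.

(2) Consider the simple $F$-modules $N$ with $P\in\Ass(N)$, and the simple $F\otimes\Bbbk$-modules $S$ with $S[\eta]\neq0$. Proposition~\ref{down} and Lemma~\ref{up} lead from each family to the other. By Proposition~\ref{same} and Lemma~\ref{orbit}, both passages preserve the assassin over $\La$.

It remains to return to $U$ by Lemma~\ref{flag}. Since $\Ass(N)$ is $G$-stable, $P\in\Ass(N)$ is equivalent to $\bp_X\in\Ass(eN)$. In the same way, $S[y]\neq0$ is equivalent to $y$ being a weight of $eS$. By \eqref{star}, $S$ is the direct sum of its generalized eigenspaces at the points $g\eta$, $g\in\hG$. If the one at $g\eta$ is nonzero, its assassin over $\La$ is $\{gP\}$. Writing $g\in G\sigma_\mu$, we see that $\Ass_\Ga(eS)$ is the set displayed in Theorem B(2) for the module $eS$.

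(3) By (O2), $F$ has countable dimension. So $u_1$ has only countably many eigenvalues on a simple $F$-module. By Proposition~\ref{down}, every element of $K^\times$ is an eigenvalue on some simple $N$ with $P\in\Ass(N)$.
\end{proof}

\section{Applications and further questions}\label{sec-app}

The first two subsections verify the hypotheses of Theorem~\ref{main}, and so complete the proof of Theorem B.

\subsection{Finite $W$-algebras}

Let $\tau=(p_1,\dots,p_m)$ with $1\leq p_1\leq\dots\leq p_m$. Put $r_i=p_1+\dots+p_i$ and $r_0=0$. Let $V$ have coordinates $x_{ij}$ and corresponding basis $\epsilon_{ij}$, where $1\leq i\leq m$ and $1\leq j\leq r_i$. We call $i$ the row of the index $(i,j)$. Let $G=\prod_iS_{r_i}$, and let $\cM$ be generated by the $\epsilon_{ij}$ with $i<m$.

We use the realization of \cite{FMO}, in the form of \cite[Section 4.2]{Ha}. The algebra $U=W(\tau)$ is a Galois order in $(L*\cM)^G$, with Gelfand-Tsetlin subalgebra $\La^G$. It is generated over $\La^G$ by the coefficients of the polynomials
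\[
B_i^\pm(z)=\mp\sum_j\sigma_{\pm\epsilon_{ij}}\,a_{ij}^\pm\prod_{l\neq j}\frac{z+x_{il}}{x_{il}-x_{ij}},\qquad a_{ij}^\pm=\prod_{l=1}^{r_{i\pm1}}(x_{i\pm1,l}-x_{ij}),
\]
for $1\leq i<m$. Its center consists of the symmetric polynomials in row $m$. For $\tau=(1,\dots,1)$ one obtains $U(\gl_m)$.

The algebra $W(\tau)$ has a filtration whose associated graded algebra is commutative and finitely generated. So its simple modules have only scalar endomorphisms, by Quillen's lemma \cite[2.6.4]{Di}. It remains to prove (T). The reordering of shifts used below is close in spirit to Weekes' treatment of generators of Coulomb branches \cite{Wk}.

\begin{proposition}
A flag algebra of $W(\tau)$ satisfies (T), with $\Xi$ the set of differences of two coordinates.
\end{proposition}

\begin{proof}
Substitute $z=-x_{ij}$ in $B_i^\pm(z)$, with the powers of $z$ written on the right. Only the $j$-th term survives, so $\sigma_{\pm\epsilon_{ij}}a_{ij}^\pm\in U\La$. By Lemma~\ref{flag}(3), one flag algebra $F$ contains all these elements.

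For a flat $Y$ and $\mu\in\cM$, call $(Y,\mu)$ \emph{good} if $F$ contains some $\sigma_\mu b$, where $b\notin P_Y$ is a product of functions $\xi+c$ with $\xi\in\Xi$. We have $\sigma_\nu b'\cdot\sigma_\mu b=\sigma_{\mu+\nu}\,b'(x+\mu)\,b(x)$. So if $(Y,\mu)$ and $(Y+\mu,\nu)$ are good, then $(Y,\mu+\nu)$ is good. For an index $\alpha$ in row $i<m$, the pair $(Y,\pm\epsilon_\alpha)$ is good provided that no coordinate in row $i\pm1$ coincides with $x_\alpha$ on $Y$.

Let $X$ be a flat. Call two indices $\alpha,\beta$ equivalent if $x_\alpha-x_\beta$ is an integer constant on $X$. The relation is the same for all $\cM$-translates of $X$. The coordinates of any $\lambda\in\cM_X$ are constant on each class, and vanish on the classes that meet row $m$. Hence $\lambda$ is a sum of vectors $\pm\epsilon_C$, where $C$ is a class avoiding row $m$ and $\epsilon_C=\sum_{\alpha\in C}\epsilon_\alpha$. It suffices to prove that $(Y,\pm\epsilon_C)$ is good for each such $C$ and each $\cM$-translate $Y$ of $X$.

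Order $C$ totally so that $\alpha<\beta$ whenever $x_\beta-x_\alpha$ is positive on $Y$, and also whenever it is zero on $Y$ and $\beta$ has the larger row number. To add $\epsilon_C$, raise the coordinates by one in decreasing order. Consider the moment at which $\alpha$, in row $i$, is to be raised, and let $\beta$ be in row $i+1$. On the current flat:
\begin{itemize}
\item if $\beta\notin C$, then $x_\beta-x_\alpha$ is not an integer constant;
\item if $\beta>\alpha$, then $\beta$ has already been raised, and $x_\beta-x_\alpha\geq1$;
\item if $\beta<\alpha$, then $x_\beta-x_\alpha\leq-1$, by the rule for ties.
\end{itemize}
So each step is good. To subtract $\epsilon_C$, lower the coordinates in increasing order. For $\beta\in C$ in row $i-1$ we then have $x_\beta-x_\alpha\leq-1$ if $\beta<\alpha$, and $x_\beta-x_\alpha\geq1$ if $\beta>\alpha$. Again each step is good.
\end{proof}

We can now solve all three parts of \cite[Problems 5.3]{FOS} for these algebras.

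\begin{corollary}
Let $\chi$ be any central character of $W(\tau)$, and put $r=(m-1)p_1+(m-2)p_2+\dots+p_{m-1}$.
\begin{enumerate}
\item The primes associated to simple modules with central character $\chi$ are the $\bp_X$, where $X$ is a flat whose $m$-th row represents $\chi$.
\item The coheights of these primes are exactly $0,1,\dots,r$. For $\gl_n$ they are $0,1,\dots,n(n-1)/2$.
\item Each prime lies in only finitely many sets of the form $\Ass(M)$ with $M$ simple.
\end{enumerate}
\end{corollary}

\begin{proof}
Row $m$ is constant on a flat, and $\cM$ has rank $r$. So (1) and (2) follow from Theorem B(1). By \cite[Theorem II]{FMO}, applied over $\Bbbk$, only finitely many modules $S$ occur in Theorem B(2). This gives (3).
\end{proof}

\subsection{Coulomb branch algebras}

Let $K=\mathbb C$. Let $\mathbf G$ be a connected reductive group with maximal torus $\mathbf T$, and let $\mathbf N$ be a representation of $\mathbf G$. By a Coulomb branch algebra we mean the algebra $U=\mathcal A_\hbar(\mathbf G,\mathbf N)/(\hbar-1)$ of \cite{BFN}, possibly with a flavour torus. Truncated shifted Yangians of simply laced type and spherical rational Cherednik algebras of $G(\ell,1,n)$ are central quotients of such algebras; see \cite[Section 1]{KWWY}.

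Here $V$ is the Lie algebra of $\mathbf T$ extended by the flavour torus, $G$ is the Weyl group, and $\cM$ is the cocharacter lattice of $\mathbf T$. We need two known facts.

First, localization embeds $U$ in $(L*\cM)^G$ as a principal Galois order \cite[Theorem B]{We}.

Second, under this embedding the torus-equivariant homology $\La\otimes_\Ga U$ of the variety of triples becomes $\La U$, and it contains the Coulomb branch algebra of $(\mathbf T,\mathbf N)$ \cite[Section 5]{BFN}; compare \cite[Section 2]{KWWY}. For each $\lambda\in\cM$, this abelian algebra contains a monopole operator $\sigma_\lambda b$. Here $b$ is a product of functions $\xi+c$, with $\xi$ a weight of $\mathbf N$ such that $\xi(\lambda)\neq0$ \cite[Section 4]{BFN}.

If $\lambda\in\cM_X$, each such factor is nonconstant on $X$, so $b\notin P_X$. By Lemma~\ref{flag}(3), condition (T) holds, with $\Xi$ the set of weights of $\mathbf N$. Finally, $U$ has countable dimension over $\mathbb C$, so its simple modules have only scalar endomorphisms. The proof of Theorem B is complete.

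\subsection{Primary decomposition for $\gl_n$}

Let $M(\bp)$ be the set of elements of $M$ killed by a power of $\bp$. Question 3.3 of \cite{FOS} asks whether a simple module always equals $\bigoplus_{\bp\in\Ass(M)}M(\bp)$, as it does in coheight zero.

\begin{example}
For every $n\geq3$ there is a simple $\gl_n$-module $M$ with $M\neq\bigoplus_{\bp\in\Ass(M)}M(\bp)$.
\end{example}

\begin{proof}
Take the block upper triangular parabolic subalgebra with blocks of sizes $1,2,1,\dots,1$. Let it act on $W=K[h]$ as follows. The nilradical and the $e_{ii}$ with $i>3$ act by zero, and
\begin{gather*}
e_{11}=1,\qquad e_{22}=h,\qquad e_{33}=-h,\\
e_{32}\phi=\phi(h+1),\qquad e_{23}\phi=-h(h-1)\phi(h-1).
\end{gather*}
The module $W$ is simple, since its submodules are ideals stable under a shift. Let $M\supseteq W$ be a simple quotient of the induced $\gl_n$-module. The center of the Levi subalgebra lies in $\Ga$ and acts semisimply on $M$. One of its weight spaces is $M_1=e_{21}W+e_{31}W$.

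For $y=e_{21}\phi+e_{31}\psi$ we have
\[
e_{12}y=(1-h)\phi-e_{32}\psi,\qquad e_{13}y=-e_{23}\phi+(1+h)\psi.
\]
If $y=0$, the first formula gives $\psi=(2-h)\phi(h-1)$, and the second then gives $2\phi(h-1)=0$. So $M_1$ is free over $K[e_{22}]$, with basis $y_1=e_{21}\cdot1$ and $y_2=e_{31}\cdot1$.

The elements $T=e_{21}e_{12}$ and $\delta=2-e_{22}$ lie in $\Ga$, and
\[
Ty_1=\delta y_1,\qquad Ty_2=-y_1.
\]
For $i\geq3$, the $\gl_i$-module generated by $W$ contains $M_1$. It has a central character, being a quotient of a module parabolically induced from $W$. Also $e_{11}$ acts on $M_1$ by zero. Hence $\Ga$ acts on $M_1$ through $K[T,\delta]$, and
\[
M_1=\Ga y_2\cong K[T,\delta]/(T(T-\delta)).
\]
This is the coordinate ring of two lines that meet. So $M_1$ is indecomposable and has two associated primes.

If $M$ were the direct sum of the $M(\bp)$, then $M_1$ would be the direct sum of the $M_1(\bp)$. It would thus equal $M_1(\bp)$ for a single $\bp\in\Ass(M)$. Both associated primes of $M_1$ would contain $\bp$ and have the same coheight as $\bp$, which is impossible.
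\end{proof}

Our methods leave the following questions open.

\begin{problems}
\begin{enumerate}
\item Does Theorem B(1) hold for every finitely generated algebra as in Setup~\ref{setup}, without condition (T)?
\item Can the simple modules with a given assassin be parametrized by systems of difference equations on the flat, as in \cite{Bl} for $\ssl_2$ and in \cite{GHN} for weight modules over $\ssl_3$?
\end{enumerate}
\end{problems}

\begin{thebibliography}{KTWWY}

\bibitem[Bl]{Bl} R. Block, \emph{The irreducible representations of the Lie algebra $\ssl(2)$ and of the Weyl algebra}, Adv. Math. 39 (1981), 69--110.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018), 1071--1147.

\bibitem[Di]{Di} J. Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

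\bibitem[DFO]{DFO} Yu. Drozd, V. Futorny, S. Ovsienko, \emph{Harish-Chandra subalgebras and Gelfand-Zetlin modules}, in: Finite-dimensional algebras and related topics, Kluwer, 1994, 79--93.

\bibitem[FK]{FK} V. Futorny, L. K\v{r}i\v{z}ka, \emph{Geometric construction of Gelfand--Tsetlin modules over simple Lie algebras}, arXiv:1712.03700.

\bibitem[FMO]{FMO} V. Futorny, A. Molev, S. Ovsienko, \emph{The Gelfand-Kirillov conjecture and Gelfand-Tsetlin modules for finite $W$-algebras}, Adv. Math. 223 (2010), 773--796.

\bibitem[FO1]{FO1} V. Futorny, S. Ovsienko, \emph{Galois orders in skew monoid rings}, J. Algebra 324 (2010), 598--630.

\bibitem[FO2]{FO2} V. Futorny, S. Ovsienko, \emph{Fibers of characters in Gelfand-Tsetlin categories}, Trans. Amer. Math. Soc. 366 (2014), 4173--4208.

\bibitem[FOS]{FOS} V. Futorny, S. Ovsienko, M. Saor\'{\i}n, \emph{Torsion theories induced from commutative subalgebras}, arXiv:1003.2332. Statement numbers refer to this version.

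\bibitem[GHN]{GHN} D. Grantcharov, J. T. Hartwig, K. Nguyen, \emph{Simple weight modules of $\mathfrak{sl}_3$}, arXiv:2612.00426.

\bibitem[Ha]{Ha} J. T. Hartwig, \emph{Principal Galois orders and Gelfand-Zeitlin modules}, Adv. Math. 359 (2020), 106806.

\bibitem[Ja]{Ja} A. V. Jategaonkar, \emph{Jacobson's conjecture and modules over fully bounded Noetherian rings}, J. Algebra 30 (1974), 103--121.

\bibitem[KTWWY]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products}, arXiv:1806.07519.

\bibitem[KWWY]{KWWY} J. Kamnitzer, B. Webster, A. Weekes, O. Yacobi, \emph{Lie algebra actions on module categories for truncated shifted Yangians}, arXiv:2203.12429.

\bibitem[SW]{SW} T. Silverthorne, B. Webster, \emph{Gelfand-Tsetlin modules: canonicity and calculations}, arXiv:2011.06029.

\bibitem[We]{We} B. Webster, \emph{Gelfand-Tsetlin modules in the Coulomb context}, arXiv:1904.05415.

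\bibitem[Wk]{Wk} A. Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\end{thebibliography}
\end{document}
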